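\documentclass[11pt]{amsart}
\usepackage{amssymb, amsfonts}

\def \irr {{\operatorname{irr}}}
\def \vol {{\operatorname{vol}}}
\def \fg {{\operatorname{fibgen}}}
\def \kon {{\operatorname{Kon}}}
\def \mult {{\operatorname{mult}}}
\def \ord {{\operatorname{ord}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Measures of irrationality for Calabi--Yau varieties]{Measures of irrationality for Calabi--Yau varieties of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that an $n$-dimensional Calabi--Yau variety with a polarization of volume $v$ has degree of irrationality, fibering genus and Konno invariant $O(v^{1-1/n})$, extending to all dimensions the bounds of Stapleton and Ein--Lazarsfeld for surfaces. For the fibering genus the exponent is optimal in every dimension: it gives the exact order of growth on abelian varieties of Picard number one and type $(1,\ldots,1,d)$.
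\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex projective variety of dimension $n\geq 2$. Its degree of irrationality $\irr(X)$ is the least degree of a dominant rational map $X\dashrightarrow \mathbb P^n$. One can also measure the birational complexity of $X$ through maps to varieties of smaller dimension. By a {\it fibration} we mean a dominant rational map $$X\dashrightarrow B$$ whose general fiber is irreducible of dimension $e$, with $1\leq e\leq n-1$. We write $F$ for a smooth projective model of this fiber, and record its geometric genus $p_g(F)$ and its canonical volume $\vol(K_F)$. The least genus occurring for $e=1$ is the fibering genus $\fg(X)$, studied in \cite{V}. The least geometric genus occurring for $B=\mathbb P^1$ is the Konno invariant $\kon(X)$ of \cite{Ko}, \cite{EL2}. The two coincide for surfaces.

We call $X$ a {\it Calabi--Yau variety} if it has canonical singularities and $K_X$ is numerically trivial. Abelian varieties and projective hyper-K\"ahler manifolds are included. Suppose $X$ carries a polarization $L$ of volume $v=L^n$. Cutting with divisors in a bounded multiple of $L$ shows that all the invariants above are $O(v)$. The question is how fast they really grow with $v$.

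For surfaces, the linear bound is far from the truth. Stapleton \cite{S} proved that $$\irr(X)=O(\sqrt v)$$ for very general polarized $K3$ and abelian surfaces. He conjectured that this is the correct order for $K3$ surfaces, refining a conjecture of \cite{BDELU}. Abelian surfaces, by contrast, satisfy $\irr(X)\leq 4$ \cite{C}. Ein and Lazarsfeld \cite{EL2} showed that the Konno invariant of a $K3$ surface of Picard number one has order exactly $\sqrt v$. In higher dimensions, lower bounds which do not involve $v$ are found in \cite{CMNP} for abelian varieties and in \cite{V} for hyper-K\"ahler manifolds; the subject is surveyed in \cite{CM}. To our knowledge, the literature contains no general improvement on the linear upper bound when $n\geq 3$.

We obtain such an improvement for all Calabi--Yau varieties, with no genericity assumption.

\begin{theorem}\label{main} For each $n\geq 2$ there is a constant $C_n$ with the following property. Let $X$ be a Calabi--Yau variety of dimension $n$, and let $L$ be a big line bundle on $X$ of volume $v$. Then $X$ is birational to a hypersurface of degree at most $C_n\, v^{1-\frac 1n}$. Moreover, for each $1\leq e\leq n-1$ there is a fibration $X\dashrightarrow \mathbb P^{n-e}$ with $$\vol(K_F)\leq C_n\, v^{1-\frac 1n} \quad\text{and}\quad p_g(F)\leq C_n\, v^{1-\frac 1n}.$$ In particular, $\irr(X)$, $\fg(X)$ and $\kon(X)$ are at most $C_n\, v^{1-\frac 1n}$.
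\end{theorem}

For instance, for hyper-K\"ahler manifolds of dimension $2k$ and fixed deformation type, polarized by a class of Beauville--Bogomolov square $d$, the three invariants are $O(d^{k-\frac 12})$. The constant $C_n$ comes from a boundedness theorem of Birkar and is not explicit. On abelian varieties a direct construction is available.

\begin{theorem}\label{explicit} Let $A$ be an abelian variety of dimension $n\geq 2$, and let $L$ be an ample line bundle with $L^n=v$. Then $$\irr(A)\leq 2^n\, n(n+1)\, v^{1-\frac 1n}.$$ For each $1\leq e\leq n-1$ there is a fibration $A\dashrightarrow \mathbb P^{n-e}$ for which $\vol(K_F)$ and $p_g(F)-e$ are at most $$(4n+3)^n\, n(n+1)\, v^{1-\frac 1n}.$$
\end{theorem}

The maps of Theorem \ref{explicit} are built from a single theta function $\theta\in H^0(A,L)$ which vanishes at the origin to almost the highest possible order. Their coordinates are linear combinations of the abelian functions $$1\quad \text{and}\quad \frac{\partial^2\log\theta}{\partial z_i\,\partial z_j},\qquad 1\leq i,j\leq n.$$ The mechanism is already visible on an elliptic curve, with $L=\mathcal O(d\cdot 0)$. There $\theta$ is the $d$-th power of the Weierstrass $\sigma$-function, and $$(\log\theta)''=-d\,\wp$$ has degree two, however large $d$ is. \vskip.1in

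The exponent $1-\frac 1n$ in the statements about fibrations cannot be lowered, for any $n$ or $e$.

\begin{theorem}\label{lower} Let $A$ be an abelian variety of dimension $n\geq 2$ and Picard number one, with a polarization of type $(1,\ldots,1,d)$. Every fibration of $A$ with fibers of dimension $e$ satisfies $$\vol(K_F)\geq \frac{d^{1-\frac 1n}}{2\,(4\cdot n!)^{e}}.$$
\end{theorem}

Combining the last two theorems, we find an analogue of the theorem of Ein and Lazarsfeld in every dimension.

\begin{corollary}\label{order} For $A$ as in Theorem \ref{lower}, there are positive constants $c, C$ depending only on $n$ such that $$c\, d^{1-\frac 1n}\leq \fg(A)\leq C\, d^{1-\frac 1n}.$$ The same bounds hold for the infimum of $\vol(K_F)$ over the fibrations with fibers of any given dimension. For $n\leq 3$ they also hold for $\kon(A)$.
\end{corollary}

We do not determine whether the exponent is optimal for the degree of irrationality, nor for the Konno invariant when $n\geq 4$. For abelian varieties with polarizations of arbitrary type we prove a lower bound (Proposition \ref{general}), but in general it does not match Theorem \ref{explicit}. \vskip.1in

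We now indicate the ideas involved. As in \cite{S} and \cite{EL2}, the upper bounds come from divisors with a point of very high multiplicity. In those papers the multiplicity is dictated by a parameter count, and the residual degree is controlled because the base locus is finite. In higher dimensions the base locus may contain curves, and this control is lost. We choose the multiplicity instead within a bounded distance of the pseudoeffective threshold. What remains of the volume is then a thin slab of a Newton--Okounkov body, and is small by convexity, whatever the base locus may be. The remaining divisor still dominates the canonical class of the blowup, and this is enough for a bounded multiple to be birational. For the lower bound we differentiate the equation of a divisor swept out by fibers. Derivatives of two different orders yield two nef classes, each dominated by a multiple of $K_F$, and we estimate their mixed intersection number. \vskip.1in

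Section 2 contains the volume estimate and the proof of Theorem \ref{main}. The explicit construction on abelian varieties occupies Section 3. In Section 4 we establish the lower bound and deduce Corollary \ref{order}.

\section{Sections of nearly maximal multiplicity}

In this section we prove Theorem \ref{main}. We first produce a divisor of small volume on a blowup of $X$, and then explain how such a divisor bounds the invariants of the introduction. We freely use the basic properties of the volume, as in \cite[Section 2.2.C]{L}. In particular, the volume is a numerical invariant, and it does not decrease when a pseudoeffective class is added.

\subsection{The volume estimate} Let $X$ be a normal projective variety of dimension $n\geq 2$, and let $L$ be a big line bundle of volume $v$. Fix a smooth point $x\in X$ at which some section of a positive multiple of $L$ does not vanish. Let $$\pi:Y\to X$$ be a resolution of singularities which, over a neighborhood of $x$, is the blowup of $x$. Write $E=\pi^{-1}(x)$, and set $$T=\sup\,\{t \text{ such that } \pi^{\star}L-tE \text{ is big}\}.$$ Equivalently, $T$ is the supremum of $\frac 1k\mult_x s$ over the nonzero sections $s$ of all multiples $kL$. Vanishing to order $kt$ at $x$ imposes at most $\frac{(kt)^n}{n!}+O(k^{n-1})$ conditions, hence \begin{equation}\label{threshold} T\geq v^{\frac 1n}.\end{equation}

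\begin{lemma}\label{slab} For every integer $t<T$ we have $$\vol(\pi^{\star}L-tE)\leq n\,(T-t)\,\frac vT\leq n\,(T-t)\,v^{1-\frac 1n}.$$
\end{lemma}

{\it Proof.} The second inequality is \eqref{threshold}. The first is clear when $t\leq 0$, since the volume then equals $v$. Assume $0<t<T$.

Choose a flag of smooth subvarieties of $Y$ starting with $E$. For a big divisor $N$ on $Y$, let $\Delta(N)\subset \mathbb R^n$ be the associated Newton--Okounkov body. It is a compact convex set of Euclidean volume $\vol(N)/n!$, by \cite[Theorem A]{LM}. Put $\Delta=\Delta(\pi^{\star}L)$. The first coordinate $\nu_1$ of the valuation of a section is its multiplicity at $x$. By the choice of $x$ and the definition of $T$, the function $\nu_1$ therefore maps $\Delta$ onto $[0,T]$.

Let $\Delta_u$ be the slice of $\Delta$ at $\nu_1=u$. The body $\Delta$ contains two cones with base $\Delta_u$, whose vertices lie at $\nu_1=0$ and $\nu_1=T$. Their interiors are disjoint, and their heights add up to $T$. Consequently $$\frac Tn\,\vol_{\mathbb R^{n-1}}(\Delta_u)\leq \vol_{\mathbb R^n}(\Delta)=\frac v{n!}\quad\text{ for all } 0\leq u\leq T.$$ Multiplication by powers of the equation of $E$ gives an inclusion $$\Delta(\pi^{\star}L-tE)+(t,0,\ldots,0)\subset \Delta\cap\{\nu_1\geq t\}.$$ The lemma follows by integrating the bound on the slices over $t\leq u\leq T$. \qed

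\subsection{Linear sections} The next statement converts a bound on the volume of a divisor into bounds on fibrations.

\begin{proposition}\label{sections} Let $Y$ be a smooth projective variety of dimension $n\geq 2$. Let $N$ be a big divisor of volume $w$ such that $N-K_Y$ is pseudoeffective. Assume that a subspace $V\subset H^0(Y,mN)$ defines a generically finite rational map $\varphi$. Then:
\begin{itemize}
\item[(i)] $\irr(Y)\leq m^nw$. If $\varphi$ is birational onto its image, then $Y$ is birational to a hypersurface of degree at most $m^nw$.
\item[(ii)] For each $1\leq e\leq n-1$ there is a fibration $Y\dashrightarrow \mathbb P^{n-e}$ for which $\vol(K_F)$ and $p_g(F)-e$ are at most $$\big((2n+1)m+1\big)^n\,w.$$
\end{itemize}
\end{proposition}

{\it Proof.} Let $\mu:Y'\to Y$ be a smooth model resolving $\varphi$, and let $H$ be the free part of the pulled back linear system. Since $\mu^{\star}(mN)-H$ is effective, $$\deg\varphi\cdot\deg\overline{\varphi(Y)}=H^n\leq m^nw.$$ General linear projections to $\mathbb P^n$ and $\mathbb P^{n+1}$ now give (i).

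For (ii), let $Y'\to W$ be the birational morphism in the Stein factorization of $\varphi\circ\mu$. Thus $H$ is the pullback of an ample line bundle on the normal variety $W$. By \cite[Theorem 1.2]{BCHM}, $Y'$ has a minimal model over $W$. This is a birational morphism $$Z\to W,$$ where $Z$ is projective with terminal singularities and $K_Z$ is nef over $W$. We also write $H$ for the pullback to $Z$.

We claim that $$G=K_Z+2nH$$ is nef. If not, then by the cone theorem $G$ is negative on some $K_Z$-negative extremal ray. This ray is spanned by a curve $\Gamma$ with $0<-K_Z\cdot\Gamma\leq 2n$ \cite[Theorem 3.7]{KM}. As $K_Z$ is nef over $W$, the curve $\Gamma$ is not contracted in $W$. Hence $H\cdot\Gamma\geq 1$ and $G\cdot \Gamma\geq 0$, a contradiction.

Next, \begin{align*}(G+H)^n&=\vol\big(K_{Y'}+(2n+1)H\big)\\&\leq \vol\big(K_Y+(2n+1)mN\big)\leq \big((2n+1)m+1\big)^n\,w.\end{align*} The equality holds since $Z$ is terminal. The first inequality holds since $K_{Y'}-\mu^{\star}K_Y$ is effective and exceptional, while $\mu^{\star}(mN)-H$ is effective. The second uses the hypothesis on $N-K_Y$.

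Consider the map $Z\dashrightarrow\mathbb P^{n-e}$ given by $n-e+1$ general elements of $V$. The closure $F_0$ of its general fiber is the intersection of $n-e$ general members of a free linear system with $n$-dimensional image. By Bertini's theorems, $F_0$ is irreducible and normal, and $$K_{F_0}=\big(K_Z+(n-e)H\big)\big|_{F_0}.$$ Let $F\to F_0$ be a resolution. Since $n-e+1\leq 2n$, and $G$ and $H$ are nef, $$\vol(K_F)\leq\vol(K_F+H)\leq G^e\cdot H^{n-e}\leq (G+H)^n.$$ This is the required bound on the canonical volume.

Finally, if $p_g(F)>0$, then $|K_F+H|$ defines a generically finite map, because $|H|$ does. The image is nondegenerate, so its degree is at least $h^0(K_F+H)-e$. This degree is also at most $\vol(K_F+H)$. Therefore $$p_g(F)\leq h^0(K_F+H)\leq \vol(K_F+H)+e,$$ which completes the proof. \qed\vskip.1in

To apply the proposition we need the following case of \cite[Theorem 1.3]{B}. It is essential for us that the divisor is not required to be nef.\vskip.08in

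{\it {\bf Fact.} For each $n$ there is an integer $m=m(n)\geq 1$ with the following property. Let $Y$ be a smooth projective variety of dimension $n$ with $K_Y$ pseudoeffective, and let $N$ be a big integral divisor with $N-K_Y$ pseudoeffective. Then $|mN|$ defines a birational map.}\vskip.1in

{\it Proof of Theorem \ref{main}.} Choose $x$ and $\pi:Y\to X$ as in Section 2.1. Since $X$ is Calabi--Yau, $$K_Y\equiv (n-1)E+R,$$ where $R$ is an effective $\pi$-exceptional $\mathbb Q$-divisor disjoint from $E$. In particular, $K_Y$ is pseudoeffective. Set $$t=\lceil T\rceil-n,\qquad N=\pi^{\star}L-tE+\lceil R\rceil.$$ The integral divisor $N$ is big, and so is $$N-K_Y\equiv \pi^{\star}L-\big(\lceil T\rceil-1\big)E+\big(\lceil R\rceil-R\big).$$ The term $\lceil R\rceil$ does not affect the sections of the multiples of $N$. As $T-t\leq n$, Lemma \ref{slab} gives $$w=\vol(N)\leq n^2\,v^{1-\frac 1n}.$$ By the Fact, $|mN|$ is birational for $m=m(n)$. All assertions now follow from Proposition \ref{sections}. The summand $e$ in the bound for $p_g(F)$ is absorbed into the constant, because $m^nw\geq 1$. \qed

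\section{The construction on an abelian variety}

Here we prove Theorem \ref{explicit}, replacing Birkar's theorem by an explicit linear system. Write $A=\mathbb C^n/\Lambda$, with linear coordinates $z_1,\ldots,z_n$ and invariant vector fields $\partial_1,\ldots,\partial_n$. We use the notation of Section 2.1, taking for $\pi:Y\to A$ the blowup of the origin.

The threshold $T$ is defined by means of arbitrarily high multiples of $L$. We first show that it is almost attained by $L$ itself. The argument is a standard use of multiplier ideals, going back to \cite{EL1}.

\begin{lemma}\label{theta} There is a nonzero section $\theta\in H^0(A,L)$ with $$\mult_0\,\theta\geq\lceil T\rceil-n.$$
\end{lemma}

{\it Proof.} We may assume that $p=\lceil T\rceil-n$ is positive. Since $n+p-1<T$, there is an effective $\mathbb Q$-divisor $D\equiv cL$, with $c<1$, whose multiplicity at the origin is at least $n+p-1$. Its multiplier ideal $\mathcal J$ is contained in $\mathfrak m_0^p$ \cite[Proposition 9.3.2]{L}. By Nadel vanishing, $$H^i(A,L\otimes\mathcal J\otimes\alpha)=0\quad\text{ for all } i>0 \text{ and } \alpha\in\operatorname{Pic}^0(A).$$ Hence $h^0(L\otimes\mathcal J\otimes\alpha)$ is independent of $\alpha$. If it were zero, the nonzero sheaf $L\otimes \mathcal J$ would have vanishing Fourier--Mukai transform, contradicting \cite{M}. Any nonzero section of $L\otimes\mathcal J$ has the required multiplicity. \qed\vskip.1in

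Regard $\theta$ as an entire function on $\mathbb C^n$ whose factors of automorphy are exponentials of affine linear functions. The second derivatives of $\log\theta$ are then $\Lambda$-periodic. It follows that the classical bilinear expressions $$\theta^2\,\partial_i\partial_j\log\theta=\theta\cdot\partial_i\partial_j\theta-\partial_i\theta\cdot\partial_j\theta$$ are sections of $2L$. Let $V\subset H^0(A,2L)$ be the subspace spanned by these sections and by $\theta^2$.

\begin{lemma}\label{finite} The rational map defined by $V$ is generically finite.
\end{lemma}

{\it Proof.} Otherwise there is an irreducible complete curve $\Gamma\subset A$, not contained in the zero divisor of $\theta$, on which each $\partial_i\partial_j\log\theta$ is equal to a constant $c_{ij}$. Since $L$ is ample, $\theta$ vanishes somewhere on $\Gamma$. Let $u\mapsto z(u)\in\mathbb C^n$ be a lifted parametrization of a branch of $\Gamma$ with $\theta(z(0))=0$. For small $u\neq 0$ we have $$\frac d{du}\,(\partial_i\log\theta)(z(u))=\sum_j c_{ij}\,z_j'(u).$$ Each function $(\partial_i\log\theta)(z(u))$ therefore extends holomorphically across $u=0$. The same is then true of $$\frac d{du}\log\theta(z(u))=\sum_i z_i'(u)\,(\partial_i\log\theta)(z(u)).$$ This is impossible, since $\theta(z(u))$ has an isolated zero at $u=0$. \qed\vskip.1in

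{\it Proof of Theorem \ref{explicit}.} Set $$t=\lceil T\rceil-n-1,\qquad N=\pi^{\star}L-tE.$$ By Lemma \ref{theta}, all sections in $V$ have multiplicity at least $2t$ at the origin. We may thus view $V$ as a subspace of $H^0(Y,2N)$. Both $N$ and $$N-K_Y=\pi^{\star}L-\big(\lceil T\rceil-2\big)E$$ are big, and Lemma \ref{slab} gives $$\vol(N)\leq n(n+1)\,v^{1-\frac 1n}.$$ By Lemma \ref{finite}, Proposition \ref{sections} applies with $m=2$. It yields the stated bounds. \qed

\section{Derivatives of a divisor and the lower bound}

This section is devoted to Theorem \ref{lower}. We begin with two lemmas about an arbitrary ample effective divisor $D$ on an abelian variety $A$ of dimension $n$. They rest on the method of differentiation used in zero estimates \cite{P}, \cite{Fa}, which was applied to Seshadri constants of abelian varieties in \cite{N}.

\subsection{Derivative ideals} Let $s$ be a section of $\mathcal O(D)$ defining $D$. For $j\geq 0$, let $\mathfrak b_j\subset\mathcal O_A$ be the ideal generated locally by the partial derivatives of $s$ of order at most $j$. It does not depend on the local trivializations, and its zero locus is $$Z_j=\{a\in A\text{ such that }\mult_aD>j\}.$$ Let $\pi:Y\to A$ be a birational morphism, with $Y$ smooth and projective, such that $$\mathfrak b_j\cdot\mathcal O_Y=\mathcal O_Y(-G_j)$$ for an effective divisor $G_j$. We put $$P_j=\pi^{\star}D-G_j.$$ Let $\widetilde D$ be the strict transform of $D$. From now on, $K_Y$ denotes the divisor of the form $\pi^{\star}(dz_1\wedge\ldots\wedge dz_n)$. Every exceptional prime divisor appears in $K_Y$ with coefficient at least $1$.

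\begin{lemma}\label{nef} The divisor $P_j$ is nef, and $\widetilde D+2jK_Y-P_j$ is effective.
\end{lemma}

{\it Proof.} Let $\mathcal D_j$ be the vector bundle of differential operators of order at most $j$ from $\mathcal O(D)$ to itself. It is filtered with quotients $\operatorname{Sym}^iT_A$, $0\leq i\leq j$. These are trivial, so $\mathcal D_j$ is nef. Applying operators to $s$ gives a surjection $$\mathcal D_j\to\mathcal O(D)\otimes\mathfrak b_j.$$ Hence $\mathcal O_Y(P_j)$ is a quotient of $\pi^{\star}\mathcal D_j$, and is nef.

For the second assertion it suffices to compare coefficients along an exceptional prime divisor $E$. Let $a\geq 1$ be its coefficient in $K_Y$. For a local function $h$ on $A$, we have $$\partial_1h\cdot dz_1\wedge\ldots\wedge dz_n=dh\wedge dz_2\wedge\ldots\wedge dz_n.$$ After pullback to $Y$, the right hand side vanishes along $E$ to order at least $\ord_E(h)-1$. The same applies to the other coordinates, so $$\ord_E(\partial_ih)\geq\ord_E(h)-1-a\geq\ord_E(h)-2a.$$ By iteration, the coefficient of $E$ in $P_j$ is $$\ord_E(s)-\ord_E(\mathfrak b_j)\leq 2ja,$$ as claimed. \qed\vskip.1in

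The next lemma is a zero estimate of the type found in \cite{P}. The intersection-theoretic step is as in \cite{CEL}.

\begin{lemma}\label{zero} Let $j\geq 1$. Every irreducible subvariety of $Z_{nj}$ is contained in an irreducible subvariety $W\subset A$, of some codimension $c\geq 1$, such that $$j^c\,(D^{n-c}\cdot W)<D^n.$$
\end{lemma}

{\it Proof.} Choose a chain $$W_n\subset W_{n-1}\subset\ldots\subset W_0,$$ where $W_i$ is an irreducible component of $Z_{ij}$ and $W_n$ contains the given subvariety. These $n+1$ varieties have dimensions between $0$ and $n-1$, so $W_i=W_{i+1}$ for some $i$. Call this variety $W$, and let $c$ be its codimension.

The ideal $\mathfrak b_{ij}$ is primary to the maximal ideal $\mathfrak m$ of the local ring $\mathcal O_{A,W}$. Since $D$ has multiplicity greater than $(i+1)j$ along $W$, this ideal is contained in $\mathfrak m^{j+1}$. Its Samuel multiplicity $\epsilon$ therefore satisfies $$\epsilon\geq(j+1)^c>j^c.$$

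Take a model $\pi:Y\to A$ as above for the ideal $\mathfrak b_{ij}$, and abbreviate $$H=\pi^{\star}D,\qquad G=G_{ij},\qquad P=H-G.$$ The divisors $H$ and $P$ are nef, and $G$ is effective. Hence $$D^n\geq H^n-P^c\cdot H^{n-c}=\sum_{l=0}^{c-1}G\cdot P^l\cdot H^{n-1-l}\geq G_W\cdot P^{c-1}\cdot H^{n-c},$$ where $G_W$ is the part of $G$ whose components map onto $W$. Over the generic point of $W$ the divisors $G$ and $G_W$ agree. The degree of $(-G)^{c-1}$ on the generic fiber of $G_W\to W$ is then equal to $\epsilon$ \cite[Section 4.3]{Fu}. By the projection formula, $$G_W\cdot P^{c-1}\cdot H^{n-c}=\epsilon\,(D^{n-c}\cdot W),$$ and the lemma follows. \qed

\subsection{Volumes of fibers} Assume now that $A$ has Picard number one. Let $L$ be an ample generator of the N\'eron--Severi group, of type $(d_1,\ldots,d_n)$ with $1=d_1\,|\,d_2\,|\ldots|\,d_n$. Set $$v=L^n=n!\,d_1\cdots d_n,\qquad \delta=n\,d_n,\qquad\rho=\frac v\delta=(n-1)!\,d_1\cdots d_{n-1},$$ and let $\kappa$ be the least integer with $\kappa\geq\rho$ and $\kappa\geq v^{\frac 1n}$.

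Every irreducible subvariety $W\subset A$ of positive dimension satisfies \begin{equation}\label{degree} L^{\dim W}\cdot W\geq\delta.\end{equation} Indeed, by hard Lefschetz, the rational Hodge classes of degree $2n-2$ are the multiples of $L^{n-1}$. Writing $L$ in a symplectic basis, one sees that the class $$\frac{L^{n-1}}{(n-1)!\,d_1\cdots d_{n-1}}$$ is integral and primitive. Its degree with respect to $L$ is $\delta$. The integral Hodge class $L^{\dim W-1}\cdot[W]$ is a positive integer multiple of it, which proves \eqref{degree}.

\begin{proposition}\label{general} Every fibration of $A$ with fibers of dimension $e$ satisfies $$\vol(K_F)\geq\frac{\delta}{(4n)^e\,\rho^{e-1}\,\kappa}.$$
\end{proposition}

{\it Proof.} Resolve the fibration by morphisms $$\pi:Y\to A,\qquad f:Y\to B,$$ with $Y$ and $B$ smooth and projective and $\pi$ birational. The preimages of the hyperplane sections of $B$ cover $Y$. We can therefore find a prime divisor $\widetilde D$ on $Y$ which is not $\pi$-exceptional and does not dominate $B$. Let $D=\pi(\widetilde D)$. Then $D\equiv mL$ for an integer $m\geq 1$.

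We claim that \begin{equation}\label{loci} Z_{n\rho m}\text{ is finite, and } Z_{n\kappa m}\text{ is empty.}\end{equation} Suppose $Z_{n\rho m}$ contained a curve. Lemma \ref{zero}, with $j=\rho m$, would give a subvariety $W$ of positive dimension and of codimension $c\geq 1$ with $$\rho^c\,(L^{n-c}\cdot W)<v=\rho\,\delta.$$ This contradicts \eqref{degree}. Similarly, a point of $Z_{n\kappa m}$ would lie on a subvariety $W$ with $$\kappa^c\,(L^{n-c}\cdot W)<v.$$ Since $\kappa\geq\rho$, the preceding argument forces $W$ to be a point. But then $\kappa^n<v$, against the choice of $\kappa$. This proves \eqref{loci}.

Blowing up $Y$ further, we may assume that $\mathfrak b_{n\rho m}$ and $\mathfrak b_{n\kappa m}$ both become invertible. Define $$H=\pi^{\star}L,\qquad P=\frac 1m\,P_{n\rho m}.$$ These classes are nef by Lemma \ref{nef}. According to \eqref{loci}, the divisor $G_{n\rho m}\equiv m(H-P)$ lies over finitely many points of $A$, and $G_{n\kappa m}$ is zero. Consequently, \begin{equation}\label{classes} H\cdot P\equiv H^2\quad\text{ and }\quad P_{n\kappa m}\equiv mH.\end{equation}

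Let $F$ be a general fiber of $f$. It is smooth, it is disjoint from $\widetilde D$, and $K_Y|_F=K_F$. Moreover, it is not contained in either of the two effective divisors which Lemma \ref{nef} provides for $j=n\rho m$ and $j=n\kappa m$. Restricting these divisors to $F$ and dividing by $m$, we see that $$2n\rho\,K_F-P|_F\quad\text{ and }\quad 2n\kappa\,K_F-H|_F$$ are pseudoeffective. Hence so is $$4n\,K_F-\left(\frac P\rho+\frac H\kappa\right)\Big|_F.$$ The class in parentheses is nef. Keeping a single term in the expansion of its top power, we obtain $$(4n)^e\,\vol(K_F)\geq\left(\frac P\rho+\frac H\kappa\right)^e\cdot F\geq\frac{H\cdot P^{e-1}\cdot F}{\rho^{e-1}\,\kappa}.$$ Finally, $F$ maps birationally onto its image in $A$. Thus \eqref{classes} and \eqref{degree} give $$H\cdot P^{e-1}\cdot F=H^e\cdot F=L^e\cdot\pi(F)\geq\delta,$$ and the proposition is proved. \qed\vskip.1in

{\it Proof of Theorem \ref{lower}.} A polarization of type $(1,\ldots,1,d)$ is primitive, so it generates the N\'eron--Severi group. In this case $$\delta=nd,\qquad\rho=(n-1)!,\qquad\kappa\leq 2\cdot n!\,d^{\frac 1n}.$$ Substituting these values in Proposition \ref{general} gives the stated inequality. \qed\vskip.1in

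{\it Proof of Corollary \ref{order}.} We have $v=n!\,d$, so all the upper bounds follow from Theorem \ref{explicit}. The lower bound for the volumes is Theorem \ref{lower}, which shows in particular that the fibers are of general type. When $F$ is a curve of genus $g$, we have $\vol(K_F)=2g-2$. This settles the fibering genus, and also the Konno invariant for $n=2$. When $F$ is a surface, the Bogomolov--Miyaoka--Yau inequality on its minimal model gives $$\vol(K_F)\leq 9\,\chi(\mathcal O_F)\leq 9\,\big(1+p_g(F)\big)\leq 18\,p_g(F).$$ Here $p_g(F)\geq 1$, since some invariant two-form on $A$ restricts nontrivially to $F$. This proves the lower bound for $\kon(A)$ when $n=3$. \qed

\end{document}
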